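# Blind interference alignment for arbitrary coherence patterns, and the Kakeya problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jafar showed that two particular block-fading patterns give the two-user MISO broadcast channel 3/2 and 4/3 degrees of freedom (DoF). We treat every pattern, every number of transmit antennas, and every choice of blocks whose channels the transmitter knows. We determine the linear DoF region exactly. For a class of contiguous patterns we determine the DoF region over all codes. That converse requires the two users' blocks to have short overlaps, and we show that removing this restriction from the outer bound is equivalent to a form of the Kakeya conjecture. In particular, the real channel with aligned coherence times $T$ and $2T$ and no transmitter channel knowledge has sum DoF 1 if and only if a Kakeya estimate holds in $\mathbb R^{T+1}$.

## 1. Model and previous results

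Let $\mathbb F\in\{\mathbb R,\mathbb C\}$, $\kappa=\dim_{\mathbb R}\mathbb F$ and $M\ge2$. A *pattern* consists of $n$ slots and two partitions $\mathcal U,\mathcal V$ of the slots into *blocks*. Each block is declared *known* or *unknown*. For input $X(t)\in\mathbb F^M$, users 1 and 2 receive
$$Y(t)=h_uX(t)+\nu_1(t)\quad(t\in u\in\mathcal U),\qquad Z(t)=g_vX(t)+\nu_2(t)\quad(t\in v\in\mathcal V).$$
The noises and the entries of the row vectors $h_u,g_v$ are independent standard Gaussians. The pattern repeats in independent frames. The receivers know all channel vectors, and the transmitter knows only those of the known blocks. "No CSIT" means that every block is unknown.

Let $P$ be the average power and $L=\frac\kappa2\log P$. The DoF region $\mathcal D$ is the set of limits of $(R_1,R_2)/L$, for achievable rate pairs along sequences $P\to\infty$.

A *linear scheme* over $N$ frames sends $V_1s_1+V_2s_2$, with $s_k\in\mathbb F^{D_k}$. The matrices $V_k$ depend only on the known vectors, and almost surely the noiseless output of user $k$ determines $s_k$. The closure of the set of pairs $(D_1,D_2)/(Nn)$ is $\mathcal D_{\rm lin}$.

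The best previous results I know are the following.

- Jafar [1, Theorems 1–3] achieves $3/2$ on a two-slot pattern with user 1's channel known. With no CSIT he achieves $4/3$ on a three-slot pattern, also for the X channel. The journal version proves optimality.
- If the pattern can be *designed*, Gou, Wang and Jafar [2] achieve $MK/(M+K-1)$ for $K$ users. Yang, Jeon and Kim [3] give linear converses in that setting.
- For *prescribed* patterns, Zhou and Zhang [4] find offsets for which equal coherence times give $4/3$. Fadel and Nosratinia [5] show that identical partitions with no CSIT give sum DoF 1. They also treat unequal coherence times when the receivers lack channel knowledge.
- For one-slot blocks, the region follows from alternating-CSIT schemes [6] and the aligned image set bound of Davoodi and Jafar [7]; see [8]. The theorem in [7] assumes a bounded joint density for the unknown coefficients, which excludes longer blocks.

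To my knowledge, neither region was known for general patterns, and the connection with the Kakeya problem is new.

## 2. Results

A *cell* is a nonempty intersection $e=u\cap v$; we write $u(e),v(e)$ for its blocks. Let $\mathcal P$ be the polytope of nonnegative vectors $(a_v,b_u,p_e,q_e)$ satisfying the following constraints, where $p(B)=\sum_{e\subseteq B}p_e$ and $q(B)=\sum_{e\subseteq B}q_e$:
$$p(u)+b_u\le|u|,\qquad q(v)+a_v\le|v|;\tag{1}$$
$$a_v\le|v|,\quad p_e\le|e|\ \ (e\subseteq v);\qquad\text{if $v$ is unknown, also } p_e\le a_v,\quad p(v)\le Ma_v;\tag{2v}$$
$$b_u\le|u|,\quad q_e\le|e|\ \ (e\subseteq u);\qquad\text{if $u$ is unknown, also } q_e\le b_u,\quad q(u)\le Mb_u.\tag{2u}$$
Write $a,b,p,q$ for the four totals. Informally, $p$ and $q$ count private symbols, and $a$ and $b$ count the interference dimensions they create.

Let $\mathcal P_{\mathbb Z}$ be the convex hull of the integer points of $\mathcal P$. For $\mathcal Q\subseteq\mathcal P$, let $\mathcal R(\mathcal Q)$ be the set of $d\ge0$ such that $D=nd$ satisfies, for some point of $\mathcal Q$,
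$$D_1\le n-b,\quad D_2\le n-a,\quad D_1+D_2\le n-a+p,\quad D_1+D_2\le n-b+q.\tag{3}$$

**Theorem 1.** For every pattern, every $M\ge2$ and either field,
$$\mathcal D_{\rm lin}=\mathcal R(\mathcal P_{\mathbb Z})\subseteq\mathcal D.$$
With no CSIT, the same pairs of per-receiver DoF are achievable on the X channel with $M$ separate single-antenna transmitters.

A $\delta$-tube is the $\delta$-neighbourhood of a unit segment. We use the following form of the Kakeya conjecture.

> **K$(d)$.** For all $\varepsilon,\lambda>0$ there is $c>0$ with the following property. Let $0<\delta<1$, and let $\mathsf T_i$ be $\delta$-tubes in the unit ball of $\mathbb R^d$ with $\delta$-separated directions. If $E_i\subseteq\mathsf T_i$ are measurable and $|E_i|\ge\lambda|\mathsf T_i|$, then $|\bigcup E_i|\ge c\,\delta^\varepsilon\sum|\mathsf T_i|$.

K$(d)$ follows from the Kakeya maximal conjecture, and it implies that Kakeya sets in $\mathbb R^d$ have Minkowski dimension $d$. Wang and Zahl [9, Theorem 1.2] proved K$(3)$. The four-dimensional Hausdorff dimension theorem announced in [10] is formally different from K$(4)$, and I do not use it.

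A pattern has *width at most $w$* if no known block contains a cell of size greater than $w$, and no unknown block contains two such cells. The blocks themselves may be arbitrarily long.

**Theorem 2.** Suppose that the pattern has width at most $w$, and that either $w=1$, or $\mathbb F=\mathbb R$ and K$(w+1)$ holds. (The real case $w=2$ is thus unconditional.) Then $\mathcal D\subseteq\mathcal R(\mathcal P)$. Moreover:

(a) If all blocks are intervals and each unknown block has at most $M$ cells, then $\mathcal D=\mathcal D_{\rm lin}=\mathcal R(\mathcal P)$.

(b) In general, if there are $\ell$ blocks and $d\in\mathcal D$, then $\big((d_1-\ell/n)^+,(d_2-\ell/n)^+\big)\in\mathcal D_{\rm lin}$.

**Theorem 3.** Let $\mathbb F=\mathbb R$, and fix $M\ge2$ and $T\ge1$. The following are equivalent.

1. K$(T+1)$ holds.
2. $\mathcal D\subseteq\mathcal R(\mathcal P)$ for every pattern of width at most $T$.
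3. With no CSIT and aligned coherence times $T$ and $2T$, the sum DoF is 1.
4. With common blocks of length $T$, user 1's channel known and user 2's unknown, the sum DoF is 1.

Thus, for real Gaussian fading, the DoF collapse of [7] extends to coherence time 2. Extending it to all coherence times would prove the Minkowski form of the Kakeya conjecture in all dimensions.

### Examples

For unknown $u$, the value of $q_e$ on its largest cell is at most $b_u$. With no CSIT, every $d\in\mathcal R(\mathcal P)$ therefore satisfies
$$n(d_1+d_2-1)\le\sum_u\Big(|u|-\max_{e\subseteq u}|e|\Big),\tag{4}$$
and the same bound with $\mathcal V$ in place of $\mathcal U$.

**Jafar's theorems.** Take $\mathcal U=\{1|2\}$ known and $\mathcal V=\{12\}$ unknown. The totals $(a,b,p,q)=(1,0,2,1)$ give $d=(1,\frac12)$. Take instead $\mathcal U=\{1|23\}$ and $\mathcal V=\{12|3\}$ with no CSIT. The totals $(1,1,2,2)$ give $d=(\frac23,\frac23)$. So Theorems 1–3 of [1] are instances of Theorem 1.

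**A gain without the three-slot pattern.** Assume no CSIT and $M\ge k$. For $k$ slots, user 1's channel is constant while user 2's changes every slot. For the next $k$ slots the roles are reversed. The width is at most 1, so each half alone has sum DoF 1 by (4). No three slots form Jafar's pattern. Nevertheless the totals $(1,1,k,k)$ are feasible, and by (4) the exact sum DoF is
$$\frac32-\frac1{2k}.$$

**Coprime coherence times.** Let $T_1,T_2$ be coprime, with $T_2\ge2T_1-1$, $n=T_1T_2$ and no CSIT. For every $M\ge2$ the linear sum DoF is
$$1+\frac{\lfloor T_1^2/4\rfloor}{T_1T_2}.$$
Indeed, for each $0<r<T_1$, exactly one block of user 1 is cut into cells of sizes $r$ and $T_1-r$. Since $\sum_r\min(r,T_1-r)=\lfloor T_1^2/4\rfloor$, (4) gives the upper bound. Each cut block is preceded by an uncut block, and together they contain $\min(r,T_1-r)$ disjoint three-slot patterns. Using these, with time division elsewhere, attains the bound. For $T_1=2$ over $\mathbb R$, Theorem 2 shows that $1+1/(2T_2)$ is optimal over all codes.

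## 3. Proof of Theorem 1

Regard $N$ frames as one pattern. An integer point for it is a list of $N$ integer points for a single frame. The averages of such lists are exactly the rational points of $\mathcal P_{\mathbb Z}$. All polytopes involved are rational, so it suffices to prove the following for an arbitrary pattern:

*A one-frame linear scheme with $(D_1,D_2)$ symbols exists if and only if (3) holds at an integer point of $\mathcal P$.*

### 3.1 Construction

We combine repetition within a block, as in [1, 2], with symbols decoded by both users, as in [6]. Put
$$p'=\min(p,D_1),\qquad q'=\min(q,D_2),\qquad r=D_1+D_2-p'-q'.$$
By (3), $b+p'+r\le n$ and $a+q'+r\le n$.

For each $v$, choose $a_v$ *design vectors* in $\mathbb F^n$ supported on $v$. Let $\mathcal A$ consist of the following signals:

- each of these design vectors, sent from any one antenna;
- for known $v$ and $t\in v$, the vector $(g_{v,2},-g_{v,1},0,\dots,0)^{\top}$ sent in slot $t$.

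At receiver 2, every signal in $\mathcal A$ lies in the span of these $a$ design vectors. Define $\mathcal B$ symmetrically, using $b_u$ design vectors supported on each $u$. Finally choose $r$ *common* design vectors in $\mathbb F^n$, sent from antenna 1.

We claim that, for generic design vectors and channels, the following are linearly independent: the $b$ design vectors of $\mathcal B$, the images at receiver 1 of some $p'$ members of $\mathcal A$, and the images of the $r$ common signals. This is the nonvanishing of a polynomial, so one instance suffices.

By (1), there are disjoint slot sets $S,Q$ with $|S\cap e|=p_e$ and $|Q\cap u|=b_u$. Take the unit vectors of $Q$ as the design vectors of $\mathcal B$. Choose channels such that any $M$ or fewer of the $h_u$ are independent, $h_{u,1}\ne0$, and $h_{u,1}g_{v,2}\ne h_{u,2}g_{v,1}$.

For unknown $v$, list $S\cap v$ cell by cell and colour the list cyclically with $a_v$ colours. By (2v), each colour class has at most $M$ slots, and these lie in distinct blocks $u$. Take the indicators of the classes as the design vectors on $v$. The images of one indicator sent from the $M$ antennas span all vectors supported on its class. For known $v$, the signals of the second type give every unit vector on $v$.

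Hence the span of the images of $\mathcal A$ contains $\mathbb F^S$, and $p'$ of them are independent modulo $\mathbb F^Q$. Antenna 1 can produce any received vector and $b+p'+r\le n$, so the common vectors can be chosen to preserve independence. This proves the claim.

The symmetric claim holds at receiver 2. Fix the design vectors so that both polynomials remain nonzero as polynomials in the channels. Send one symbol along each of the selected $p'+q'+r$ signals. After projecting out the interference space, each user almost surely recovers its private symbols and all common symbols. Assign $D_1-p'$ common symbols to user 1 and $D_2-q'$ to user 2.

With Gaussian codebooks, each user has an almost surely full-rank effective channel, so these DoF belong to $\mathcal D$. With no CSIT, every symbol uses a single antenna, which gives the X-channel statement.

### 3.2 Converse

Fix values of the known vectors for which decoding succeeds almost surely, and treat the unknown vectors as indeterminates. Let $H,G$ be the two channel maps, and put $\beta=\operatorname{rank}HV_2$ and $\alpha=\operatorname{rank}GV_1$.

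Decodability gives $\operatorname{rank}[HV_1\ \,HV_2]=D_1+\beta$. Take a nonzero minor that uses all columns of $HV_1$ and $\beta$ columns of $HV_2$. Its Laplace expansion yields disjoint slot sets $S_1,Q_1$ that index row bases of $HV_1$ and $HV_2$ respectively. Likewise, disjoint sets $S_2,Q_2$ index row bases of $GV_2$ and $GV_1$. In particular $D_2\le n-\alpha$.

Set $s_2=0$, so that the outputs are linear forms in $s_1$. Let $\rho$ denote rank, with $\rho(A|\mathcal T)=\rho(A,\mathcal T)-\rho(\mathcal T)$. Subscripts restrict outputs to sets of slots. Introduce an auxiliary receiver
$$J(t)=j_eX(t)\qquad(t\in e),$$
with a new indeterminate vector $j_e$ for each cell. Specializing $j_e=h_{u(e)}$ cannot increase rank, so $\rho(J_{S_1})=D_1$.

Order $\mathcal V$ arbitrarily, and write $<v$ and $>v$ for the unions of the earlier and later blocks. For a slot set $S$, put $\mathcal T_v=(Z_{<v},J_{S\cap(>v)})$. Telescoping, as in the Csiszár sum identity, gives
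$$\rho(J_S)-\rho(Z)=\sum_v\big[\rho(J_{S\cap v}|\mathcal T_v)-\rho(Z_v|\mathcal T_v)\big].\tag{5}$$
Define
$$f_v(S,z)=\begin{cases}\min\Big\{Mz,\ \sum_{e\subseteq v}\min(|S\cap e|,z)\Big\},&v\text{ unknown},\\[2pt] |S\cap v|,&v\text{ known}.\end{cases}$$
Then
$$\rho(J_{S\cap v}|\mathcal T_v)\le f_v\big(S,\rho(Z_v|\mathcal T_v)\big).\tag{6}$$
This is trivial for known $v$. For unknown $v$, the forms $\mathcal T_v$ involve neither $g_v$ nor any $j_e$ with $e\subseteq v$. Hence $\rho(J_e|\mathcal T_v)=\rho(Z_e|\mathcal T_v)\le\rho(Z_v|\mathcal T_v)$. Also, each of the $M$ rows of $X_v$ is a specialization of $Z_v$, so $\rho(J_v|\mathcal T_v)\le M\rho(Z_v|\mathcal T_v)$. Subadditivity now gives (6).

For integers $k\ge0$, let
$$\phi_v(k)=\max_{z\in\{0,\dots,k\}}\big(f_v(S_1,z)-z\big).$$
This is the running maximum of a concave sequence, so its piecewise linear extension is concave and nondecreasing. By (5) and (6), for every order on $\mathcal V$,
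$$D_1-\alpha\le\sum_v\phi_v\big(\rho(Z_v|Z_{<v})\big).$$

Edmonds' theorem [11] says that the vectors $(\rho(Z_v|Z_{<v}))_v$, over all orders, are the vertices of the polytope
$$\Big\{k\ge0:\ \sum_{v\subseteq B}k_v\le\rho(Z_B)\text{ for all unions $B$ of blocks of }\mathcal V,\quad \sum_vk_v=\alpha\Big\}.$$
The vector $(|Q_2\cap v|)_v$ lies in this polytope, because $Q_2$ indexes a row basis. Concavity gives $D_1-\alpha\le\sum_v\phi_v(|Q_2\cap v|)$.

Choose integers $a_v\le|Q_2\cap v|$ attaining these maxima. Then choose integers $p_e\le|S_1\cap e|$ that satisfy (2v) and have $p(v)=f_v(S_1,a_v)$. We obtain $a\le\alpha$ and $p-a\ge D_1-\alpha$, so
$$D_2\le n-a,\qquad D_1+D_2\le D_1+n-\alpha\le n-a+p.$$
Symmetrically, there are integers $b_u\le|Q_1\cap u|$ and $q_e\le|S_2\cap e|$ that satisfy (2u) and the other half of (3). Finally, (1) holds because $S_k$ and $Q_k$ are disjoint. ∎

## 4. An entropy inequality

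Identify $\mathbb C$ with $\mathbb R^2$, and write $[A]=H(\lfloor A\rfloor)$, with coordinatewise rounding. Constants $C$ may depend on the dimensions. An integer vector $K\in\mathbb Z^k$ satisfies $H(K)\le\frac k2\log(1+\mathbb E|K|^2)+C$. Hence a perturbation with bounded second moment changes $[A]$ by $O(1)$. Also,
$$[\Lambda A]\le[A]+C\log(2+\|\Lambda\|),\qquad \big|I(A;A+\nu)-[A]\big|\le C,\tag{7}$$
for a fixed linear map $\Lambda$ and independent standard Gaussian noise $\nu$. For the first bound, compare $\Lambda A$ with $\Lambda\lfloor A\rfloor$. For the second, use
$$[A]-H(\lfloor A\rfloor-\lfloor A+\nu\rfloor)\le I(A;A+\nu)\le[A]+I(A;A+\nu\mid\lfloor A\rfloor).$$

The next lemma is a continuous analogue of the entropy form of the Katz–Tao arithmetic Kakeya conjecture; see [12]. Its case $w=1$ is the aligned image set argument of [7].

**Lemma 4.** Suppose that $w=1$, or that $\mathbb F=\mathbb R$ and K$(w+1)$ holds. Let $t$ be uniform on the unit ball of $\mathbb F$. For every $\varepsilon>0$ and all jointly distributed $A,B\in\mathbb F^w$,
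$$[A]\le\mathbb E_t[B+tA]+\varepsilon\log\big(2+\mathbb E|A|^2+\mathbb E|B|^2\big)+C_\varepsilon.$$

*Proof.* **Reductions.** It suffices to treat $|A|,|B|\le R$, for $R\ge2$, with error $\varepsilon\log R+C_\varepsilon$. The general case follows by conditioning on $j=\lceil\log(2+|A|+|B|)\rceil$, using $H(j)\le\varepsilon\mathbb Ej+C_\varepsilon$ and Jensen's inequality, and rescaling $\varepsilon$.

At cost $O(1)$, and after enlarging $R$ by a constant, we may replace $A$ by $\lfloor A\rfloor$. Then $A$ takes $N_0\le(3R)^{\kappa w}$ values.

List these values in order of decreasing probability $\pi$, and let $i(A)$ be the position of $A$. Gibbs' inequality with weights $1/i$ gives
$$H(A)\le\mathbb E\log i(A)+\log(1+\log N_0).$$
Draw $y$ uniformly from $[0,\pi(A)]$ and put $\Sigma=\{x:\pi(x)\ge y\}$. Given $y$, the vector $A$ is uniform on $\Sigma$, and $|\Sigma|\ge i(A)$.

Given $y$, we can write $B=\varphi(A)$ for a random function $\varphi$ independent of $A$. Conditioning on $(y,\varphi)$ cannot increase $[B+tA]$. So it suffices to show, for fixed $\Sigma,\varphi$ and uniform $x\in\Sigma$, that
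$$\log|\Sigma|-\mathbb E_t[\varphi(x)+tx]=\mathbb E_{x,t}\log m(x,t)\le\varepsilon\log R+C_\varepsilon.\tag{8}$$
Here $m(x,t)$ counts the $x'\in\Sigma$ with $\lfloor\varphi(x')+tx'\rfloor=\lfloor\varphi(x)+tx\rfloor$.

**The case $w=1$.** Distinct $x,x'$ collide with probability at most $C|x-x'|^{-\kappa}$. Summing over lattice points gives $\mathbb E_tm(x,t)\le C\log R$, and Jensen's inequality gives (8).

**The real case.** Fix $\eta>0$, and call $(x,t)$ *heavy* if $m(x,t)>R^\eta$. Suppose that heavy pairs have probability greater than $\eta$. Then at least $\eta|\Sigma|/2$ points $x$ are heavy for a fraction at least $\eta/2$ of the values of $t$.

For each $t$, the heavy points occupy at most $|\Sigma|R^{-\eta}$ unit cubes. Hence
$$\Omega=\{(z,t):|t|\le1,\ |z-\varphi(x)-tx|\le1\text{ for some heavy }(x,t)\}$$
has volume at most $C|\Sigma|R^{-\eta}$.

Apply the map $(z,t)\mapsto(z/R,t)/20$. The segments $\{(\varphi(x)+tx,t):|t|\le1\}$ acquire directions $(x/R,1)$, which are $\delta$-separated for $\delta=c/R$ with $c$ small. Extend the segments about their midpoints to unit length. Their $\delta$-tubes lie in the unit ball.

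The image of $\Omega$ has density at least $c'\eta$ in at least $\eta|\Sigma|/2$ of these tubes. So K$(w+1)$, with exponent $\eta/2$, gives
$$C|\Sigma|R^{-\eta-w}\ge c_\eta R^{-\eta/2}|\Sigma|R^{-w}.$$
This is false once $R\ge R_0(\eta)$. For such $R$, heavy pairs therefore have probability at most $\eta$, and $\mathbb E\log m\le\eta\log R+\eta\log N_0$. Taking $\eta$ small proves (8). ∎

**Lemma 5.** Under the same hypothesis, let $X\in\mathbb F^{M\times k}$ be random, with $k\le w$. Let $h$ be a fixed row vector and $g$ an independent standard Gaussian one. Then
$$I(X;hX+\nu)\le I(X;gX+\nu\mid g)+\varepsilon\log(2+\mathbb E\|X\|^2)+C_\varepsilon\log(2+|h|).$$

*Proof.* Pad $X$ with zero columns, and rotate so that $hX=|h|X_1$, where $X_i$ is the $i$th row. The density of $g_1$ is radially decreasing, so it is a mixture of uniform densities on balls. Thus $g_1=st$, with $t$ as in Lemma 4 and $s>0$ independent of $t$. Here $\mathbb Es^2<\infty$, and $\mathbb E\log(2+1/s)<\infty$ because $s\ge|g_1|$.

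Given $s,g_2,\dots,g_M$, apply Lemma 4 to $A=sX_1$ and $B=\sum_{i\ge2}g_iX_i$. By (7), $[hX]\le[A]+C\log(2+|h|/s)$. Now average, and use Jensen's inequality and the second part of (7). ∎

## 5. Proof of Theorem 2

Fix a code with independent messages $W_1,W_2$. Regard all its frames as one pattern with $n$ slots. This does not change $\mathcal R(\mathcal P)$, since feasible points can be averaged over frames. We write $\mathrm{err}$ for a quantity bounded by $n\cdot o(1)$ as $P\to\infty$, uniformly in the code, its length and the slot sets involved.

### 5.1 Information in place of rank

Give the auxiliary receiver $J$ independent Gaussian vectors $j_e$ and its own noise. (For auxiliary receivers in converse proofs, compare [13].) Let $\mathcal C$ denote all channel vectors. For a family $A$ of outputs and a family $\mathcal T$ of other outputs and messages, now put
$$\rho(A|\mathcal T)=I(X;A\mid\mathcal T,\mathcal C)/L.$$
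The numerator is the conditional differential entropy of $A$ minus that of its noise. So $\rho$ is nonnegative, obeys the chain rule, and decreases under conditioning.

With $P_t=\mathbb E|X(t)|^2$, the Gaussian maximum-entropy bound shows that one output in slot $t$ contributes at most $1+(C+\log(1+P_t/P))/L$. The excesses over 1 sum to $\mathrm{err}$.

For every union $S$ of cells,
$$\rho(Y_S|W_2)\le\rho(J_S|W_2)+\mathrm{err}.\tag{9}$$
To prove this, replace $Y_e$ by $J_e$, one cell at a time, for all cells of size at most $w$. At each step apply Lemma 5 to the conditional law of $X_e$ given $W_2$, the other current outputs, and all channel vectors except $j_e$. By Jensen's inequality, the total cost is at most $n(\varepsilon\log(2+P)+C_\varepsilon)/L$ for every $\varepsilon>0$.

By the width assumption, each vector $h_u$ that remains is unknown and is used in only one cell. It can be renamed $j_e$ without changing the joint law. This proves (9).

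Identity (5) still holds when everything is conditioned on $W_2$, which we now include in $\mathcal T_v$. Inequality (6) also holds, with errors that sum over $v$ to $\mathrm{err}$. Only its two ingredients for unknown $v$ need checking.

First, $\rho(J_e|\mathcal T_v)=\rho(Z_e|\mathcal T_v)$, by the symmetry between $j_e$ and $g_v$.

Second, observe $X_v$ through $M$ independent copies of user 2's channel, whose vectors form a Gaussian matrix $\Gamma$. Together they contribute at most $M\rho(Z_v|\mathcal T_v)$. They determine each $J(t)$, $t\in e\subseteq v$, up to Gaussian noise of variance $1+|j_e\Gamma^{-1}|^2$. The logarithm of this variance is integrable. Therefore
$$\rho(J_v|\mathcal T_v)\le M\rho(Z_v|\mathcal T_v)+C|v|/L.$$

### 5.2 Duality

Fix $\mu_1,\mu_2\ge0$, and let $V$ be the maximum of $\mu_1D_1+\mu_2D_2$ over $n\mathcal R(\mathcal P)$. Dropping the condition $D\ge0$ does not change $V$, because $D_k\le n$ and both $(n,0)$ and $(0,n)$ are feasible.

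Attach nonnegative multipliers $\alpha_1,\alpha_2,\lambda_1,\lambda_2$ to the inequalities (3), in that order, and $x_u,y_v$ to (1). Put
$$\xi_u=\alpha_1+\lambda_2+x_u,\qquad\zeta_v=\alpha_2+\lambda_1+y_v.$$
Linear programming duality gives multipliers with $\alpha_k+\lambda_1+\lambda_2=\mu_k$ and
$$V=\sum_u(\xi_u|u|+\Psi_u)+\sum_v(\zeta_v|v|+\Phi_v),\tag{10}$$
where
$$\Phi_v=\max_{(2v)}\Big[\sum_{e\subseteq v}(\lambda_1-x_{u(e)})p_e-\zeta_va_v\Big],\qquad
\Psi_u=\max_{(2u)}\Big[\sum_{e\subseteq u}(\lambda_2-y_{v(e)})q_e-\xi_ub_u\Big].$$
We may assume $x_u\le\lambda_1$. Lowering a larger $x_u$ to $\lambda_1$ changes no $\Phi_v$, and it does not increase $\xi_u|u|+\Psi_u$ because $b_u\le|u|$. Likewise we assume $y_v\le\lambda_2$.

### 5.3 The outer bound

Order $\mathcal U$ by increasing $x_u$ and $\mathcal V$ by increasing $y_v$. Set
$$b_u^*=\rho(Y_u|Y_{<u},W_1),\qquad a_v^*=\rho(Z_v|Z_{<v},W_2),$$
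$$I_1=I(W_1;Y|\mathcal C)/L,\qquad I_2=I(W_2;Z|\mathcal C)/L.$$
Let $S$ be the union of an initial segment of $\mathcal U$. Independence of the messages gives $I(W_1;Y_S|\mathcal C)\le L\rho(Y_S|W_2)$. The rest of $I_1$ equals $\rho(Y_{S^c}|Y_S)-\rho(Y_{S^c}|Y_S,W_1)$. Hence
$$I_1\le\rho(Y_S|W_2)+\sum_{u\not\subseteq S}(|u|-b_u^*)+\mathrm{err}.$$
Let $S_\theta$ be the union of the blocks with $x_u<\theta$. Integrate this inequality for $S=S_\theta$ over $0<\theta<\lambda_1$, and add $\alpha_1+\lambda_2$ times the case $S=\emptyset$. This gives
$$\mu_1I_1\le\sum_u\xi_u(|u|-b_u^*)+\int_0^{\lambda_1}\rho(Y_{S_\theta}|W_2)\,d\theta+\mathrm{err}.\tag{11}$$
We claim that
$$\int_0^{\lambda_1}\rho(Y_{S_\theta}|W_2)\,d\theta-\sum_v\zeta_va_v^*\le\sum_v\Phi_v+\mathrm{err}.\tag{12}$$

This is trivial if $\lambda_1=0$. Otherwise put
$$z_v(\theta)=\rho\big(Z_v\mid W_2,Z_{<v},J_{S_\theta\cap(>v)}\big).$$
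This function is nonincreasing in $\theta$ and at most $a_v^*$. By (9), (5) and (6), the left side of (12) is at most
$$\sum_v\Big\{\int_0^{\lambda_1}\big[f_v(S_\theta,z_v(\theta))-z_v(\theta)\big]d\theta-(\zeta_v-\lambda_1)a_v^*\Big\}+\mathrm{err}.\tag{13}$$

Fix $v$. We show that $z_v(\theta)$ can be replaced by a constant. Let $\sigma(\theta)\le|v|$ be the least $z\ge0$ with $f_v(S_\theta,z)=|S_\theta\cap v|$. It is zero for known $v$, and otherwise it equals
$$\max\Big\{|S_\theta\cap v|/M,\ \max_{e\subseteq v}|S_\theta\cap e|\Big\}.$$
So $\sigma$ is nondecreasing. The function $f_v(S_\theta,\cdot)$ is concave with nonnegative integer slopes. Therefore $f_v(S_\theta,z)-z$ is nondecreasing for $z\le\sigma(\theta)$ and decreasing afterwards.

Let
$$\bar a=\sup_{0<\theta<\lambda_1}\min\{z_v(\theta),\sigma(\theta)\}.$$
Since $z_v$ is nonincreasing and $\sigma$ is nondecreasing, $\bar a$ lies between $z_v(\theta)$ and $\sigma(\theta)$ for every $\theta$. Replacing $z_v(\theta)$ by $\bar a$ thus does not decrease the integrand. Also $\bar a\le a_v^*$ and $\zeta_v\ge\lambda_1$. So the $v$th term of (13) is at most
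$$\int_0^{\lambda_1}f_v(S_\theta,\bar a)\,d\theta-\zeta_v\bar a.\tag{14}$$

Add the blocks of $\mathcal U$ to an initially empty set $S$, in order. For $e=u\cap v$, let $p_e$ be the increase in $f_v(S,\bar a)$ when $u$ is added. These numbers satisfy (2v) with $a_v=\bar a$. The integral in (14) equals $\sum_{e\subseteq v}(\lambda_1-x_{u(e)})p_e$. Hence (14) is at most $\Phi_v$, which proves (12).

Adding (11), (12) and their mirror images, and using (10), gives $\mu_1I_1+\mu_2I_2\le V+\mathrm{err}$. By Fano's inequality, every $d\in\mathcal D$ satisfies $\mu\cdot d\le V/n$. The region $\mathcal R(\mathcal P)$ is compact, convex and downward closed in the quadrant, so $\mathcal D\subseteq\mathcal R(\mathcal P)$.

### 5.4 Rounding

We return to a single frame.

**Part (a).** By Theorem 1, it suffices to show $\mathcal R(\mathcal P)=\mathcal R(\mathcal P_{\mathbb Z})$. Each unknown block has at most $M$ cells, so the constraints involving $M$ are redundant. Given $z=(a_v,b_u)$, the largest feasible total $p$ is $\sum_uF_u(z)$, where
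$$F_u(z)=\min\Big\{|u|-b_u,\ \sum_{e\subseteq u}c_e\Big\},\qquad 
c_e=\begin{cases}\min(|e|,a_{v(e)}),&v(e)\text{ unknown},\\|e|,&v(e)\text{ known}.\end{cases}$$
Symmetrically, the largest $q$ is $\sum_vF_v(z)$. For integer $z$, both maxima are attained at integer points.

If $v$ is a single cell, setting $a_v=0$ lowers the largest $p$ by at most $a_v$ and does not lower the largest $q$. No right side of (3) decreases. We therefore set $z=0$ on all single-cell blocks of both users.

Number the other blocks $B_1,B_2,\dots$ by left endpoint, with variables $z_1,z_2,\dots$. None contains another, and no slot lies in three of them. Hence only consecutive ones can meet.

Let $\mathcal Z$ be the polytope of vectors $z'$ such that each sum $z'_i+\dots+z'_j$ lies between the floor and ceiling of $z_i+\dots+z_j$. On $\mathcal Z$, each $c_e$ is either a constant integer or a single coordinate. So the two arguments of the minimum in $F_{B_i}$ differ by an integer minus a sum of consecutive coordinates. This difference does not change sign on $\mathcal Z$. For a single-cell block, $F$ is just the corresponding $c_e$. Thus all $F_u$ and $F_v$ are affine on $\mathcal Z$.

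Put $s_i=z_1+\dots+z_i$. For $\theta$ uniform on $[0,1)$, let
$$\hat z_i=\lfloor s_i+\theta\rfloor-\lfloor s_{i-1}+\theta\rfloor.$$
Then $\hat z$ is an integer point of $\mathcal Z$ with mean $z$. Averaging the corresponding integer points of $\mathcal P$ preserves $a$, $b$ and the largest $p$, $q$. This proves (a).

**Part (b).** Round every $a_v$ and $b_u$ up. Restore (1) by lowering each $p(u)$ and each $q(v)$ by at most 1. The constraints on $(p_e)$ now describe a flow network with integer capacities, so there is an integer solution with at least the same total. The same holds for $(q_e)$. Each right side of (3) has fallen by at most $\ell$.

This proves (b) when both shifted coordinates are positive. Otherwise single-user transmission suffices. ∎

## 6. Proof of Theorem 3

Theorem 2 gives $1\Rightarrow2$. The patterns in statements 3 and 4 have width at most $T$. In each, one user has only unknown single-cell blocks, which forces $q\le b$ or $p\le a$. So statement 2 implies statements 3 and 4.

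Now suppose that K$(T+1)$ fails. We construct codes that violate both 3 and 4.

**Step 1: an entropy gap.** For some $\varepsilon,\lambda>0$, there are tube families as in K$(T+1)$ with
$$\Big|\bigcup E_i\Big|=o\Big(\delta^\varepsilon\sum|\mathsf T_i|\Big).$$
Necessarily $\delta\to0$, since there are only $O(\delta^{-T})$ tubes. Keep a fixed fraction of the tubes whose directions lie within $45^\circ$ of one direction, and rotate that direction to the last coordinate axis.

The $N$ remaining tubes have axes on lines $(B_i+tA_i,t)$. Here $|A_i|\le1$, $|B_i|\le2$, and the $A_i$ are $c\delta$-separated. The slice of $\mathsf T_i$ at height $t$ lies within $\sqrt2\,\delta$ of $B_i+tA_i$. Put
$$m(i,t)=\#\{j:|B_j+tA_j-B_i-tA_i|\le3\delta\}\ge1.$$

Points that lie in at most $\delta^{-\varepsilon/2}$ of the sets $E_j$ contribute at most $\delta^{-\varepsilon/2}|\bigcup E_j|$ to $\sum|E_i|$. For small $\delta$, this is less than half of the sum. Each slice has volume $O(\delta^T)$. Hence $m(i,t)>\delta^{-\varepsilon/2}$ for a fraction at least $c\lambda$ of the pairs $(i,t)$ with $|t|\le1$.

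Let $P=\delta^{-2}$, so that $L=\log(1/\delta)$. Let $(A,B)=\delta^{-1}(A_i,B_i)$ with $i$ uniform. Separation gives $[A]\ge\log N-C$.

For any real $t$, the weights $\Pr(|B+tA-k|\le3+\sqrt T)$, $k\in\mathbb Z^T$, have bounded sum. At the lattice point $\lfloor\delta^{-1}(B_i+tA_i)\rfloor$, the weight is at least $m(i,t)/N$. Gibbs' inequality gives
$$[B+tA]\le\log N-\mathbb E_i\log m(i,t)+C.$$
Consequently, if $t$ has a fixed density bounded below on $[-1,1]$, there is $\gamma>0$, independent of $\delta$, with
$$\mathbb E_t[B+tA]\le[A]-\gamma L+C.\tag{15}$$
We may take $\gamma\le1$.

**Step 2: two opposite gaps increase the sum DoF.** Let $U_1,U_2$ be independent one-frame signals of power $O(P)$, possibly precoded using the known vectors. Let $i_{kl}$ be the mutual information, given the channels, that user $k$ receives when $U_l$ alone is sent. Suppose that
$$i_{11}-i_{21}\ge\gamma L-C,\qquad i_{22}-i_{12}\ge\gamma L-C.\tag{16}$$

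Send $U_1$ in one frame and $U_2$ in the next. Superimpose on both frames an independent white Gaussian signal $U_0$ of power $P$. By the chain rule, user $k$ receives at least $2nL-C-i_{k1}-i_{k2}$ information about $U_0$.

Use independent random codebooks over many pairs of frames. Both users decode $U_0$ and subtract it. User $k$ then decodes $U_k$ at rate $i_{kk}$. The sum rate per pair of frames is at least
$$2nL-C+\min(i_{22}-i_{12},\ i_{11}-i_{21})\ge(2n+\gamma)L-C'.$$
A constant factor in the power changes $L$ by $O(1)$. So (16) implies that the sum DoF exceeds 1.

It remains to construct $U_1$ and $U_2$. We use (7) throughout. All scalar factors below have integrable logarithms, so they cost $O(1)$ on average.

**Step 3: statement 4.** Let $e_1=h^\top/|h|$, and let $e_2$ be a unit vector orthogonal to it. Regard $A,B$ as row vectors and take $U_1=e_1A+e_2B$.

User 1 sees $|h|A$. User 2 sees $(ge_2)(B+tA)$, where $t=ge_1/ge_2$ is Cauchy. So (15) gives the first gap in (16).

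Let $U_2$ be a white Gaussian signal along $e_2$. Then $i_{12}=0$ and $i_{22}=TL+O(1)$, which gives the second gap.

**Step 4: statement 3.** Let user 1 have two blocks of length $T$, and user 2 one block of length $2T$. We use only two antennas.

For $U_1$, repeat one white Gaussian $2\times T$ matrix in both halves of the frame. Then $i_{11}=2TL+O(1)$ and $i_{21}=TL+O(1)$.

For $U_2$, let $G$ be an independent white Gaussian row vector with variance $P$ per entry, and send
$$U_2=\begin{pmatrix}G&G+A\\B&B\end{pmatrix}.$$
Let $s,s'$ be the ratios of a user's second channel coefficient to its first, in the two halves. Up to scalar factors and noise, that user sees $(G+sB,\ G+A+s'B)$. A fixed invertible linear map turns this into
$$\big(G+sB,\ \ A+(s'-s)B\big).$$
The quantized first component has entropy at most $TL+C\log(2+|s|)$. Given $(A,B)$, its entropy is at least $TL-C$. The user's information is therefore
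$$TL+\mathbb E_{s,s'}[A+(s'-s)B]+O(1).$$

For user 2 we have $s=s'$, so $i_{22}=TL+[A]+O(1)$. For user 1, the ratios $s,s'$ are independent Cauchy variables, and $t=1/(s'-s)$ is Cauchy with scale $1/2$. Hence
$$i_{12}\le TL+\mathbb E_t[B+tA]+C.$$
Now (15) gives (16). ∎

## 7. What remains open

Theorem 1 has no restriction on the pattern. For nonlinear codes, Theorem 3 identifies the obstruction at large width, but there is also an integrality gap outside the scope of Theorem 2(a).

For example, take $\mathcal U=\{12|34\}$ and $\mathcal V=\{13|24\}$ with no CSIT. Every integer point satisfies
$$p+q-a-b\le\min\{a+b,\ 8-2(a+b)\}\le2.$$
So the linear sum DoF is $5/4$, attained by one three-slot pattern and one further slot. Setting every variable to $2/3$ shows that $\mathcal R(\mathcal P)$ allows $4/3$. I do not know the sum DoF of this pattern over all codes. The interference-channel results of [1] are not addressed here.
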